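# Nonlinear Stability of Fast Dark Solitons in 3d Harmonically Confined Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that motion protects a dark soliton in a three-dimensional (3d) condensate against transverse breakup. We prove this for the Gross-Pitaevskii equation in an infinite harmonic waveguide. For every chemical potential $1<\mu/\hbar\omega_\perp\le4$, axisymmetric dark solitons exist at all speeds sufficiently close to that of sound, and they are nonlinearly stable against 3d perturbations. For $\mu/\hbar\omega_\perp\ge3.1$, the soliton at rest is exponentially unstable. We also show that the sign of one ground-state coefficient decides whether energetic stability extends to the speed of sound. This coefficient is positive up to $4\hbar\omega_\perp$ and negative from $5\hbar\omega_\perp$ on.

## I. Introduction

Dark solitons are density dips that propagate without spreading in dispersive, defocusing media, from optical waveguides to atomic Bose-Einstein condensates (BECs) [1]. In a wide condensate they bend and break into vortices. Both tight confinement and fast motion are expected to prevent this.

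In the harmonic traps of most experiments, the evidence is numerical. Muryshev *et al.* [2] computed a stability diagram whose stable region widens with speed. Komineas and Papanicolaou [3] and Muñoz Mateo and Brand [4] followed the traveling branches, and Ref. [4] placed the stationary threshold at $\mu\approx2.65\,\hbar\omega_\perp$. Mithun, Fritsch, Spielman and Kevrekidis [5] found $\mu\approx2.63\,\hbar\omega_\perp$ from the Bogolyubov-de Gennes (BdG) spectrum. They tracked this threshold up to the speed $0.3\sqrt{\mu/m}$.

Analytical work has taken two directions. Rigorous results concern flat cross-sections, where the 1d soliton is an exact solution [6–8]. Reference [8] notes that harmonic traps would be more subtle. For harmonic traps there are approximate reductions, to a 1d Gross-Pitaevskii equation (GPE) [2] or to the Korteweg-de Vries (KdV) equation [9]. The phonon branch is concave in the Thomas-Fermi limit [10], where the Landau velocity lies below the speed of sound [11]. Within a Gaussian ansatz, Kamchatnov and Shchesnovich [12] found that the curvature changes sign at a density corresponding to $\mu\approx4.3\,\hbar\omega_\perp$.

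Here we work with the full 3d equation, without an ansatz or a weak-coupling assumption. We prove existence and nonlinear stability of fast solitons in a range that extends well beyond the stationary threshold. The main tool is an inequality supplied by the breathing mode of Pitaevskii and Rosch [13]. It controls the whole Bogolyubov spectrum through a few moments of the ground state.

## II. Setting: Ground State, Sound and Main Results

With $\hbar=m=\omega_\perp=1$ and the coupling absorbed in $\psi$, the GPE is

$$
i\psi_t=\left(H_\perp-\tfrac12\partial_z^2+|\psi|^2-\mu\right)\psi,\qquad H_\perp=-\tfrac12\nabla_\perp^2+s, \tag{1}
$$

where $s=(x^2+y^2)/2$ and $\mu>1$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the transverse plane with measure $dx\,dy/2\pi$. On radial functions this measure is $ds$, and $H_\perp=-\partial_s s\partial_s+s$. We write $\Sigma=\{f\in H^1(\mathbb R^3):\sqrt s\,f\in L^2\}$.

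Let $\phi(s)>0$ be the $z$-independent ground state. It decreases in $s$, increases with $\mu$, and has density $\rho=\phi^2\le\mu$. Put

$$
A=H_\perp+\rho-\mu,\qquad B=A+2\rho .
$$

Both operators have discrete spectrum, $A\ge0$ has kernel spanned by $\phi$, and $B>0$. The inverse $A^{-1}$ is always taken on $\phi^\perp$. Define

$$
\chi=B^{-1}\phi=\partial_\mu\phi>0,\qquad N=\|\phi\|^2,\qquad M=\langle\phi,\chi\rangle,\qquad C=2c^2=N/M .
$$

Thus $c^2=N\,d\mu/dN$, and $c$ is the axial speed of sound. The function $h=C\chi-\phi$ is orthogonal to $\phi$. We need two coefficients:

$$
b=1+\frac{\|h\|^2-C\langle h,A^{-1}h\rangle}{N},\qquad \Gamma=\frac{M}{c^2}-\|\chi\|^2+2\langle\phi,\chi^3\rangle . \tag{2}
$$

The first is the curvature of the phonon branch, $\omega^2=c^2k^2+bk^4/4+\cdots$. The Landau velocity $v_L$ is the infimum of $\omega/|k|$ over all Bogolyubov branches.

**Theorem 1.** *For $\mu\ge3.1$, the stationary planar dark soliton has a real BdG eigenvalue $\lambda>0$ with azimuthal number one.*

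**Theorem 2.** *We have $v_L=c$ if $b\ge0$, and $v_L<c$ if $b<0$. Moreover, $b>0$ for $1<\mu\le4$, and $b<0$ for $\mu\ge5$.*

**Theorem 3.** *Suppose $b>0$, which includes all $1<\mu\le4$. Then $\Gamma>0$, and there is $v_0<c$ such that Eq. (1) has an axisymmetric traveling solution $\psi_v(x,y,z-vt)$ for every $v\in(v_0,c)$. As $v\to c$, uniformly in $z$,*

$$
\|\psi_v\|^2-N=-\frac{4M^2}{c\,\Gamma}(c-v)\,\mathrm{sech}^2\!\left(z\sqrt{\frac{2c(c-v)}{b}}\right)+o(c-v). \tag{3}
$$

*Up to translation and phase, $\psi_v$ is a strict local minimizer of the energy at fixed momentum. It is orbitally stable under all small perturbations in $\Sigma$, and it has no BdG eigenvalue with positive real part.*

*If instead $b<0$, no solitary wave with $v_L<v<c$ is such a minimizer.*

Orbital stability is defined precisely in Sec. III B. Theorems 1 and 3 together establish stabilization by motion throughout $3.1\le\mu\le4$. Theorem 2 is proved in the appendices.

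## III. Stability of Dark Solitons

### A. Stationary solutions

The planar soliton $\psi_0$ is the real solution that is odd in $z$ and satisfies $0<\psi_0\le\phi$ for $z>0$. We first bound it from above.

The Brezis-Oswald argument [14] gives a comparison principle on $z>0$. Let $0<\psi\le\phi$ be a subsolution that vanishes at $z=0$, let $\Psi>0$ be a supersolution, and let $\zeta$ be a cutoff. Test the two inequalities with $\zeta^2(\psi^2-\Psi^2)_+$ divided by $\psi$ and by $\Psi$, respectively, and subtract. This gives

$$
\int\zeta^2(\psi^2-\Psi^2)_+^2\le\tfrac12\int|\nabla\zeta|^2\psi^2 .
$$

The right side tends to zero for slowly varying $\zeta\to1$, so $\psi\le\Psi$.

Substitution shows that $\phi\tanh(\sqrt\mu z)$ is a supersolution. For $1<\mu'<\mu$, the function $\phi_{\mu'}\tanh(\sqrt{\mu-\mu'}\,z)$ is a subsolution. Hence $\psi_0$ exists, is unique, tends to $\pm\phi$, and obeys

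$$
\psi_0^2\le\rho\tanh^2(\sqrt\mu z). \tag{4}
$$

Comparison with its translates gives $\partial_z\psi_0>0$.

The BdG equations are $\lambda p=L_-q$ and $\lambda q=-L_+p$, where

$$
L_-=H_\perp-\tfrac12\partial_z^2+\psi_0^2-\mu,\qquad L_+=L_-+2\psi_0^2 .
$$

Since $L_+\partial_z\psi_0=0$ with $\partial_z\psi_0>0$, we have $L_+\ge0$. Restrict to azimuthal number one. There $L_+\ge1/(4s)$ and $L_+\ge s-\mu$, so $L_+$ has a bounded positive inverse. The essential spectrum of $L_-$ in this sector is bounded below by the gap of $A$.

Suppose $L_-$ has a negative direction. The operator $L_-+\lambda^2L_+^{-1}$ is at least $2\lambda-2\mu$, so its lowest eigenvalue crosses zero at some $\lambda>0$. The null vector $q$, together with $p=-\lambda L_+^{-1}q$, is an unstable mode. It therefore suffices to find a negative direction.

Take $f=xe^{-\beta s}\,\mathrm{sech}^{2/3}(\sqrt\mu z)$. The mean of $\tanh^2$ with weight $\mathrm{sech}^{4/3}$ is $3/7$. By Eq. (4), the Rayleigh quotient of $L_-$ is at most

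$$
\beta+\frac1\beta-\frac{19\mu}{21}+\frac37\langle\rho,F\rangle,\qquad F=4\beta^2se^{-2\beta s}. \tag{5}
$$

For $0<\kappa<1$ we have $H_\perp\ge\kappa+(1-\kappa^2)s$. The ground-state equation then gives

$$
\|\rho\|^2\le\langle W,\rho\rangle,\qquad W=[\mu-\kappa-(1-\kappa^2)s]_+ .
$$

Equivalently, $\|\rho-W/2\|\le\|W\|/2$. Hence

$$
\langle\rho,F\rangle\le\tfrac12\left(\langle W,F\rangle+\|W\|\,\|F\|\right). \tag{6}
$$

Choose $\beta=2.48/\mu$ and $\kappa=1.55/\mu$. At $\mu=3.1$ this means $\beta=0.8$ and $W=(2.6-0.75s)_+$. With $s_0=52/15$,

$$
\langle W,F\rangle=1.6625+0.75\,(s_0+1.25)e^{-1.6s_0}<1.68,
$$

$$
\|W\|\,\|F\|=\sqrt{0.4\cdot2.6^3/2.25}<1.77 .
$$

So the quotient (5) is below $-0.015$.

For larger $\mu$, divide the bound (5)–(6) by $\mu$ and use the variable $s/\mu$. Then $\mu F$ is a fixed function, and $W/\mu$ is the positive part of a function affine in $\mu^{-2}$. The bound is therefore convex in $\mu^{-2}$. At $\mu^{-2}=0$ it is at most $1/2.48-19/21+3/7<0$. It is thus negative for all $\mu\ge3.1$, which proves Theorem 1.

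### B. Traveling solutions

**Coordinates.** Hydrodynamic variables are unsuitable in the transverse tails, where the density vanishes. We therefore remove only the phase $\theta(z)=\arg\langle\phi,\psi\rangle$, and write

$$
\psi=e^{i\theta}(\phi+w),\qquad w=a(z)\chi+p+iq,\qquad \theta'=\frac ac+u. \tag{7}
$$

Here $a,p,q,u$ are real, and $p,q\perp\phi$ at each $z$. The triple $Y=(p,q,u)$ lies in a closed subspace $\mathcal Y$ of $\Sigma\times\Sigma\times L^2(\mathbb R)$. The state is described, up to a constant phase, by $X=(a,Y)\in\mathcal X=H^1(\mathbb R)\times\mathcal Y$.

Orbital stability means the following. For each $\epsilon_1>0$, all initial data sufficiently close to $\psi_v$ in $\Sigma$ give global solutions with

$$
\inf_{z_0}\|X(t,\cdot+z_0)-X_v\|_{\mathcal X}<\epsilon_1\quad\text{for all }t .
$$

Put $n=\|\psi\|^2-N=2Ma+\|w\|^2$ and $j=\mathrm{Im}\langle w,w_z\rangle$. The excitation energy and the momentum are

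$$
E=\int\Big[\tfrac12\|w_z\|^2+\theta'j+\tfrac12\theta'^2(N+n)+\langle w,Aw\rangle+\tfrac12\big\|2\phi\,\mathrm{Re}\,w+|w|^2\big\|^2\Big]dz,
$$

$$
P=\int\left[\mathrm{Im}\langle\psi,\psi_z\rangle-N\theta'\right]dz=\int(j+\theta'n)\,dz .
$$

By Sobolev embedding, both are continuous polynomials on $\mathcal X$.

Let $\psi_*$ be a state with $\inf_z|\langle\phi,\psi_*\rangle|>0$. The map $f\mapsto X(\psi_*+f)$ is smooth near $0\in\Sigma$, because $\langle\phi,f\rangle\in H^1(\mathbb R)$ and $H^1(\mathbb R)$ multiplies $\Sigma$ continuously. Integration by parts gives

$$
P(\psi_*+f)=P(\psi_*)+\int\mathrm{Im}\langle f,\partial_z(2\psi_*+f)\rangle\,dz\pmod{2\pi N}. \tag{8}
$$

Small critical points of $E-vP$ on $\mathcal X$ therefore solve the traveling-wave equation

$$
\left(H_\perp-\tfrac12\partial_z^2+iv\partial_z+|\psi|^2-\mu\right)\psi=0 .
$$

Standard elliptic estimates make them smooth and bounded, with bounded gradient.

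The quadratic part of $E-vP$ is

$$
Q(a,Y)+(c-v)\int\left(\frac{2M}{c}a^2+2Mau+j\right)dz,
$$

where

$$
Q=\int\Big[\tfrac12\|a'\chi+p_z\|^2+\tfrac12\|q_z\|^2+\langle p,Bp\rangle+\langle q,Aq\rangle+2c\langle a'\chi+p_z,q\rangle+\tfrac12Nu^2\Big]dz. \tag{9}
$$

At $v=c$, the coefficient of $\int a^3$ in $E-vP$ is $\Gamma$.

Assume now that $b>0$. Appendix A shows that $\Gamma>0$, and Appendix B shows that

$$
Q(a,Y)=\int k^2d(k)|\hat a(k)|^2dk+Q(0,Y-Ra'). \tag{10}
$$

The form $Q(0,\cdot)$ is equivalent to the squared norm of $\mathcal Y$, and $R:L^2\to\mathcal Y$ is a bounded Fourier multiplier. The function $d$ is even, continuous, and lies between two positive constants, with $d(0)=bN/(2C^2)$. Equation (10) holds for all azimuthal numbers together. This is what excludes snaking.

**Existence.** We perturb from the KdV soliton, as Friesecke and Pego did for lattices [15]. Set

$$
c-v=\varepsilon^2,\qquad a(z)=\varepsilon^2\alpha(\varepsilon z),\qquad Y=Ra'+\varepsilon^{5/2}\tilde Y,\qquad \alpha=D_\varepsilon^{-1/2}\xi ,
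$$

where $D_\varepsilon$ is the multiplier $k^2d(\varepsilon k)+2M/c$. The new variable $Z=(\xi,\tilde Y)$ lies in the fixed space $L^2(\mathbb R)\times\mathcal Y$. For bounded $Z$,

$$
\|a\|_{L^2}\lesssim\varepsilon^{3/2},\qquad \|a\|_{L^\infty}\lesssim\varepsilon^2,\qquad \|a'\|_{L^2}+\|Y\|_{\mathcal Y}\lesssim\varepsilon^{5/2}.
$$

These bounds control the terms of $E-vP$ as follows.

- The terms $\varepsilon^2\int au$ and $\varepsilon^2\int j$ are $O(\varepsilon^6)$.
- Every cubic term other than $\int a^3$ contains a factor $a'$ or $Y$, and is $O(\varepsilon^6)$.
- The quartic terms are $O(\varepsilon^7)$.

Consequently,

$$
\mathcal F_\varepsilon:=\varepsilon^{-5}(E-vP)=\int\left(\alpha D_\varepsilon\alpha+\Gamma\alpha^3\right)+Q(0,\tilde Y)+O(\varepsilon),
$$

$$
\mathcal P_\varepsilon:=\varepsilon^{-3}P=\frac{2M}{c}\int\alpha^2+O(\varepsilon).
$$

The errors are polynomials in $Z$ whose multilinear coefficients have norm $O(\varepsilon)$.

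The symbols $D_\varepsilon^{-1/2}$ converge locally uniformly and are uniformly $O((1+|k|)^{-1})$. They therefore converge in operator norm from $L^2$ to $H^{1/2}\subset L^3$. Since $\int\alpha D_\varepsilon\alpha=\int\xi^2$, it follows that $\mathcal F_\varepsilon\to\mathcal F_0$ and $\mathcal P_\varepsilon\to\mathcal P_0$ with all derivatives, uniformly on bounded sets.

The limit $\mathcal F_0$ has the critical point

$$
\alpha_0(\zeta)=-\frac{2M}{c\,\Gamma}\,\mathrm{sech}^2\!\left(\sqrt{2c/b}\;\zeta\right),\qquad \tilde Y=0 .
$$

After rescaling, its Hessian in $\alpha$ is a positive multiple of $-\partial^2+1-3\,\mathrm{sech}^2(\zeta/2)$. We use two classical facts about this operator [16]. Its kernel is spanned by $\alpha_0'$, and it is coercive in $H^1$ on $\{\alpha_0,\alpha_0'\}^\perp$.

Restrict to axisymmetric states with $a,p,u$ even and $q$ odd in $z$. On this subspace the Hessian of $\mathcal F_0$ is invertible. The implicit function theorem then gives a critical point $Z_\varepsilon\to Z_0$ for every small $\varepsilon$. By symmetry, it is critical on the whole space as well. This defines $\psi_v$. Since $\alpha\to\alpha_0$ in $H^1$ and $n=2Ma+O(\varepsilon^4)$, Eq. (3) follows.

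**Stability.** We now drop all symmetry restrictions and apply the energy-momentum method [16,17] to

$$
\mathcal L_\varepsilon=\mathcal F_\varepsilon+\Lambda\left[\mathcal P_\varepsilon-\mathcal P_\varepsilon(Z_\varepsilon)\right]^2 .
$$

At $\varepsilon=0$, the second term adds to the Hessian a positive multiple of $\Lambda(\int\alpha\alpha_0)^2$. For a large fixed $\Lambda$, the Hessian is therefore coercive on the slice $\int\alpha\alpha_0'=0$. Norm convergence preserves this for small $\varepsilon$. The point $Z_\varepsilon$ lies in the slice by parity, so near it on the slice

$$
\mathcal L_\varepsilon(Z)-\mathcal L_\varepsilon(Z_\varepsilon)\ge\text{const}\,\|Z-Z_\varepsilon\|^2 . \tag{11}
$$

Every state near the orbit can be translated into the slice, because $\int\alpha_0'^2\ne0$. This proves strict local minimality at fixed $P$.

For the dynamics, write $\psi=\psi_v+f$ in the moving frame. The equation for $f$ has a nonlinearity of degree three, with bounded coefficients whose gradients are bounded. The Strichartz estimates for partial harmonic confinement [18] give the usual local theory in $\Sigma$. It conserves $E$ and the integral in Eq. (8).

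In terms of $\psi$, the energy is a sum of nonnegative terms:

$$
E=\int\left[\tfrac12\|\psi_z\|^2+\langle\psi,A\psi\rangle+\tfrac12\big\||\psi|^2-\rho\big\|^2\right]dz .
$$

It gives $\|f\|_\Sigma\lesssim1+\|f\|_{L^2}$. It also bounds the growth rate of $\|f\|_{L^2}$, which is at most $\|(|\psi|^2-|\psi_v|^2)\psi_v\|_{L^2}$. Solutions are therefore global.

While a solution stays near the orbit, $X(t)$ is continuous, so $P$ cannot jump by $2\pi N$. Hence $\mathcal L_\varepsilon$ is conserved, and Eq. (11) keeps the solution near the orbit for all time. This is orbital stability.

Next, suppose a BdG mode in $\Sigma$ had $\mathrm{Re}\,\lambda>0$. It would decay as $t\to-\infty$. The first variation of $P$ and the second variation of $E-vP$ are conserved by the linearized flow, so both would vanish on it. The mode would then lie in the kernel of the nonnegative Hessian of $\mathcal L_\varepsilon$, and hence in that of $E-vP$. It would thus be stationary, which is a contradiction.

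Finally, let $b<0$ and $v_L<v<c$. Consider any solitary wave, meaning a nontrivial finite-energy traveling solution that tends uniformly to $\phi$, up to phases, at both ends. Landau's argument applies. Wave packets with $\omega<v|k|$, placed far from the soliton and from each other, span negative subspaces of the Hessian of $E-vP$ of any dimension. A minimizer under one constraint has at most one negative direction. This completes the proof of Theorem 3.

## IV. Conclusions and Outlook

We have shown that motion stabilizes dark solitons in the full 3d GPE, against finite perturbations and for all time. Reference [5] uses $\mu=2\pi\hbar\times1.1$ kHz. For that value, fast solitons are stable whenever $275\ \text{Hz}\le\omega_\perp/2\pi<1.1$ kHz. The soliton at rest is provably unstable for $\omega_\perp/2\pi\le354$ Hz.

The near-sonic regime also has a limit. The 1d reduction of Ref. [2] amounts to setting $b=1$ and $\Gamma=M/c^2$ in Eq. (3). The true width carries a factor $\sqrt b$, which vanishes at some $\mu$ between 4 and 5. For $\mu\ge5$, no soliton near the speed of sound is energetically stable.

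Several questions remain. Our speed $v_0$ is not explicit, and the bound 3.1 exceeds the numerical threshold 2.63. We have not shown that the fast branch continues to $\psi_0$, or that $b$ has only one zero. It would also be interesting to construct stable solitons near $v_L$ when $b<0$.

## Appendix A: Ground-State Inequalities

All functions in this appendix are radial, and primes denote $d/ds$.

**Moments.** Let

$$
K=\int s\phi'^2,\qquad U=\int s\rho,\qquad I=\tfrac12\int\rho^2,\qquad m=\frac{4I}{N}=\frac{\langle\phi,B\phi\rangle}{N}.
$$

The ground-state equation gives $\mu N=K+U+2I$, and the virial identity gives $U=K+I$. Thus $\mu N=2U+I\ge3I$. The uncertainty inequality $KU\ge N^2/4$ then yields $\mu\ge m/2+\sqrt{1+m^2/16}$. In particular,

$$
m^2<24\ \text{ for }\mu\le4,\qquad m<6.28\ \text{ for }\mu\le5. \tag{A1}
$$

The ground state minimizes $K+U+I-\mu N$, and the minimum is $-I$. Pointwise minimization gives $U+I-\mu N\ge-\mu^3/6$, so $U\le\mu^3/6$. Using multiples of $(1-5s/7\mu)_+$ as trial functions gives

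$$
\frac I{\mu^3}\ge\frac{25}{14}\left(\frac{91}{300}-\frac1{2\mu^2}\right)^2\qquad(\mu\ge4).
$$

Hence

$$
I>\mu^3/8\ \text{ for }\mu\ge4,\qquad I>\mu^3/7\ \text{ for }\mu\ge5. \tag{A2}
$$

**Breathing mode.** Let $D=A(s\phi)=-\phi-2s\phi'$. Differentiating the equation for $\ell\phi(\ell^2s)$ at $\ell=1$ gives

$$
BD=(4s-2\mu)\phi. \tag{A3}
$$

This is the mode of frequency 2 found in Ref. [13]. We need the fact that it is the lowest nonzero radial mode:

$$
\langle p,Bp\rangle\ge4\langle p,A^{-1}p\rangle\quad\text{for all radial }p\perp\phi. \tag{A4}
$$

The proof is a Perron-Frobenius argument. Put $S_p(s)=\int_s^\infty\phi p$. Then $A^{-1}p=\phi g$ with $s\rho g'=S_p$, and

$$
[p,p]:=\langle p,A^{-1}p\rangle=\int\frac{S_p^2}{s\rho}.
$$

Define $Tp\perp\phi$ by $BTp=\phi\,(g+\text{const})$. The operator $T$ is compact, positive and symmetric for $[\cdot,\cdot]$. Its top eigenvalue is the maximum of $[p,p]/\langle p,Bp\rangle$. By Eq. (A3), $TD=D/4$, and $S_D=s\rho>0$.

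We claim that $T$ preserves the cone $S_p\ge0$. In this cone, $g+\text{const}$ is nondecreasing. Test the equation for $Tp$ with $Tp$ restricted to one nodal interval. Since $B>0$, the function $g+\text{const}$ has the sign of $Tp$ somewhere in that interval. Hence every negative interval of $Tp$ precedes every positive one. Together with $Tp\perp\phi$, this gives $S_{Tp}\ge0$.

The cone spans a dense subspace, so one of its elements has a component in the top eigenspace. Iterating $T$ on that element and normalizing produces a top eigenvector $p_*$ in the cone. Since $[p_*,D]=\int S_{p_*}>0$, its eigenvalue is $1/4$. This proves Eq. (A4).

**Log-concavity.** The function $\gamma=-\phi'/\phi\ge0$ satisfies $s\gamma'+\gamma-s\gamma^2=\mu-s-\rho$. Differentiating gives

$$
(s^2\rho\gamma')'=s\rho\,(\gamma^2+2\gamma\rho-1).
$$

Suppose $\gamma'<0$ on a maximal interval. The last factor is nonincreasing there. Since $s^2\rho\gamma'$ starts from zero and becomes negative, that factor is negative throughout. Then $s^2\rho\gamma'$ keeps decreasing, the interval is unbounded, and $\gamma\to-\infty$. This is impossible, so $\gamma'\ge0$.

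It follows that $\rho$ is a concave function of $\int_s^\infty\rho\in[0,N]$. Favard's inequality [19] states that the mean square of a nonnegative concave function on an interval is at most $4/3$ of its squared mean. Here it reads $N\int\rho^3\le\frac43(\int\rho^2)^2$. Since $B\phi=2\phi^3$, this is equivalent to

$$
\|(B-m)\phi\|^2\le m^2N/3. \tag{A5}
$$

**The sign of $b$.** Put

$$
\eta=\frac{\|h\|^2}N,\qquad J=\frac{\langle h,A^{-1}h\rangle}N,\qquad H=\frac{\langle h,Ah\rangle}N,\qquad \delta=1-\frac Cm .
$$

Then $b=1+\eta-CJ$ and $\eta^2\le HJ$. From $B\chi=\phi$ we get

$$
\langle h,Bh\rangle=-\langle h,(B-m)\phi\rangle=m\delta N ,
$$

so $0\le\delta<1$. Equations (A4) and (A5) now give

$$
J\le m\delta/4,\qquad \eta\ge3\delta^2. \tag{A6}
$$

Therefore $b\ge1+3\delta^2-m^2\delta(1-\delta)/4$. For $\mu\le4$ and $\delta>0$, Eq. (A1) yields

$$
b>1+3\delta^2-6\delta(1-\delta)=(1-3\delta)^2\ge0 .
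$$

If $\delta=0$, then $b\ge1$. Thus $b>0$ for all $\mu\le4$.

Pairing Eq. (A3) with $\chi$ gives $\int s\phi\chi=\mu M/2$, and hence $\langle h,s\phi\rangle=I/2$. Since $\langle s\phi,As\phi\rangle=U$, the Cauchy-Schwarz inequality gives

$$
J\ge\frac{I^2}{4UN}. \tag{A7}
$$

Next, $NH=C^2(M-2\|\phi\chi\|^2)$. We bound $\|\phi\chi\|$ from below in two ways, using

$$
\langle\phi\chi,\rho\rangle=N/2,\qquad \langle\phi\chi,(3\mu/2-s)_+\rangle\ge\mu M .
$$

The Cauchy-Schwarz inequality then gives, respectively,

$$
H\le C\delta,\qquad H\le C-\frac{16N}{9\mu}. \tag{A8}
$$

For $\mu\ge5$, Eqs. (A2), (A7), (A8) and $U\le\mu^3/6$ yield

$$
b\le1+\sqrt{HJ}-HJ-\frac{16NJ}{9\mu}\le\frac54-\frac{8I^2}{3\mu^4}<\frac54-\frac{8\mu^2}{147}<0 .
$$

**The sign of $\Gamma$.** Since $\chi>0$, we have $\Gamma>N(1-\eta)/C^2$. It suffices to show $\eta<1$.

For $\mu\le4$, Eqs. (A6) and (A8) give $\eta^2\le m^2\delta^2(1-\delta)/4\le m^2/27<1$.

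For $\mu>4$, the inequality $H\ge0$ gives $C\ge16N/(9\mu)$. With $\mu N\ge3I$ and Eq. (A2), we obtain $C/m\ge4I/\mu^3>1/2$, that is, $\delta<1/2$. If $b\ge0$, then $\eta^2\le\delta CJ<(1+\eta)/2$, and again $\eta<1$.

**A bound for Appendix B.** Let $\mu\le5$. Equations (A6) and (A7) give

$$
C\le m-4J\le m-\frac{m^2}{40-2m}<4.85 ,
$$

because the third expression increases for $m\le6.28$. Put $\bar H=C(1-C/6.28)$, so that $H\le\bar H$. With $\tau=C/6.28<0.773$,

$$
\frac{C(C+\bar H)^2}{2C+\bar H}=6.28^2\,\frac{\tau^2(2-\tau)^2}{3-\tau}<15.94<16, \tag{A9}
$$

because the middle expression increases with $\tau$.

## Appendix B: Linearized GP Equation Around the Ground State

Fourier transform Eq. (9) in $z$, call the integrand $Q_k$, and put $\sigma=k^2/2$. The Landau velocity is the largest $v$ for which the quadratic part of $E-vP$ is nonnegative. For $v>c$, the long wave $p=q=0$, $\theta'=va/c^2$ makes it negative. Hence $v_L\le c$.

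Regard $ik\hat a$ as an independent variable. At $k=0$, minimizing $Q_k$ over $Y$ gives

$$
\left(\tfrac12\|\chi\|^2-\frac{c^2}{C^2}\langle h,A^{-1}h\rangle\right)|ik\hat a|^2=\frac{bN}{2C^2}\,|ik\hat a|^2. \tag{B1}
$$

If $b<0$, the same trial function makes $Q_k<0$ for small $k\ne0$. The inequality persists for $v$ slightly below $c$, so $v_L<c$.

From now on let $b\ge0$, which forces $\mu<5$, and let $k\ne0$.

**Radial perturbations.** Put $a_0=\hat a/C$ and $f=a_0h+p$, so that $\hat a\chi+p=a_0\phi+f$. Minimize over $q$ and $u$, apply Eq. (A4) to $p$, and expand in radial eigenfunctions of $A$ with eigenvalues $\nu_j>0$. This gives

$$
Q_k\ge\sigma N|a_0|^2+\sum_j\left[\frac4{\nu_j}|f_j-a_0h_j|^2-\sigma g(\nu_j)|f_j|^2\right],\qquad g(\nu)=\frac C{\nu+\sigma}-1 .
$$

Because $\sigma\nu g\le C^2/16<4$, each term has a minimum in $f_j$. Hence

$$
Q_k\ge\sigma|a_0|^2\Big[N-\sum_jh_j^2\,G(\nu_j)\Big],\qquad G=\frac g{1-\sigma\nu g/4}. \tag{B2}
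$$

We claim that, with $g_0=C/\nu-1$,

$$
G\le\frac{g_0+\sigma\nu/4}{1+\sigma\bar H/4}. \tag{B3}
$$

If $g\le0$, then $G\le0$ and $G\le g+\sigma\nu g^2/4\le g_0+\sigma\nu/4$. These two bounds imply Eq. (B3).

If $g>0$, then $\nu+\sigma<C$. Convexity in $\sigma$ gives $1/g\ge1/g_0+\sigma C/(C-\nu)^2$. Consequently,

$$
\frac{g_0+\sigma\nu/4}{G}\ge(1+\sigma e_1)(1+\sigma e_2),
$$

where

$$
e_1=\frac C{\nu(C-\nu)}-\frac{C-\nu}4,\qquad e_2=\frac{\nu^2}{4(C-\nu)} .
$$

Here $e_1\ge0$, because $\nu(C-\nu)^2\le4C^3/27\le4C$. It remains to check $e_1+e_2\ge\bar H/4$, which is equivalent to

$$
\frac{4C}\nu+(2C+\bar H)\nu\ge C(C+\bar H).
$$

The left side is at least $4\sqrt{C(2C+\bar H)}$, so Eq. (A9) proves the claim.

Now insert Eq. (B3) in Eq. (B2), using

$$
\sum_jh_j^2g_0(\nu_j)=N(1-b),\qquad \sum_jh_j^2\nu_j=NH\le N\bar H .
$$

We obtain, for every $k\ne0$,

$$
Q_k\ge\frac{bN}{2C^2}\,\frac{k^2|\hat a|^2}{1+k^2\bar H/8}\ge0. \tag{B4}
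$$

When $\hat a=0$, the strict inequality $\sigma\nu g<4$ makes $Q_k$ positive definite in $Y$.

**Nonradial perturbations.** Put $f_1=\hat a\chi+p$ and $f_2=q+(\hat a/c+u)\phi/(ik)$. These are arbitrary functions, and

$$
Q_k=\langle f_1,(B+\sigma)f_1\rangle+\langle f_2,(A+\sigma)f_2\rangle+2c\,\mathrm{Re}\langle ikf_1,f_2\rangle .
$$

This form is diagonal in the azimuthal number $l$. For $l\ne0$ it equals the radial form, evaluated on the radial profiles, plus

$$
l^2\int\frac{|f_1|^2+|f_2|^2}{4s}\,ds>0 .
$$

Hence $Q\ge0$ in every sector, and $v_L=c$. Together with Appendix A, this proves Theorem 2.

**Uniformity.** Let $b>0$. The form $Q_k(0,\cdot)$ is positive definite for every $k$, including $k=0$. Since $A$ and $B$ have compact resolvents, it is uniformly coercive on bounded sets of $k$. For $|k|\ge4c$, the cross term is at most $\frac\sigma2(\|\hat a\chi+p\|^2+\|q\|^2)$. Thus $Q(0,\cdot)$ is coercive on $\mathcal Y$.

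The terms of Eq. (9) that couple $a$ to $Y$ are bounded in $(a',Y)\in L^2\times\mathcal Y$. Completing the square gives Eq. (10), with $R$ bounded and $d$ even and continuous. Equation (B1) gives $d(0)$, and taking $Y=0$ gives $d\le\|\chi\|^2/2$.

Equation (B4) bounds $d$ below on bounded sets of $k$. For $|k|\ge4c$ we have

$$
Q_k\ge\tfrac\sigma2\|\hat a\chi+p\|^2\ge\frac{\sigma N}{2C^2}|\hat a|^2 .
$$

Therefore $\inf d>0$, as required in Sec. III B.
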